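\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}

\begin{center}
{\Large\bf On the Effective Mass of All Landau Levels\\[2mm] in Magnetar-like Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We compute radiative corrections to the effective mass of an electron in any Landau level of an ultra-strong magnetic field. At one loop we obtain the strong-field expansion to all orders, with its logarithms in closed form, and prove that it converges for $B>B_Q/2$, where $B_Q=m^2/e$. We then sum the vacuum polarization due to lowest-level pairs, with a bound on the error. To leading order it lowers all excited levels by the same amount, equal to $\alpha^2eB/16m$ at two loops and to $\alpha^{3/2}\sqrt{eB/2\pi}$ when $\alpha B\gg B_Q$. We discuss the consequences for the electron cyclotron line.
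\end{abstract}

\section{One-Loop Approach}

An electron in the Landau level $n$ moves along the field lines like a particle of mass ($\hbar=c=1$)
\begin{equation}
E_n=m\sqrt{1+2nb},\qquad b=B/B_Q,\qquad B_Q=4.414\times10^9\ {\rm T}.
\label{dirac}
\end{equation}
Conte, Palazzi, Pusterla and Turolla \cite{CPPT} proposed to look for this effective mass in the spectra of magnetars, where $b\simeq23$. Eq.~(\ref{dirac}) ignores the radiation field, which shifts every level, broadens the excited ones and separates their spin states $\zeta=\pm1$. We therefore define the effective mass $m^*_{n\zeta}$ as the complex energy at zero longitudinal momentum.

The one-loop shift $\Delta_1$ is known as a double integral \cite{TY} and has been studied numerically \cite{Gep}. For $n=0$ and $b\gg1$,
\begin{equation}
\Delta_1\simeq\frac{\alpha m}{4\pi}\left[\left(L-\gamma-\tfrac32\right)^2+A\right],\qquad L=\ln2b,
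\label{known}
\end{equation}
where $\gamma$ is Euler's constant. This form is due to Jancovici \cite{Jan}. Baier, Katkov and Strakhovenko \cite{BKS} found $A=4.02816\ldots$ and gave approximate formulae for the two leading terms when $n\ge1$. Machet \cite{Mac} estimated corrections to (\ref{known}) by fitting the integrand. In this Section we derive the complete expansion for every level, eqs.~(\ref{ground}) and (\ref{excited}). In the next one we go beyond one loop, with the result (\ref{screen}).

We set $2eB=1$, except where $eB$ is displayed, and write
\[
\epsilon=m^2=\frac1{2b},\qquad E_n^2=n+\epsilon,\qquad \sigma=\frac{\zeta m}{E_n},
\]
with $\zeta=\sigma=1$ for $n=0$. Constants in estimates may depend on $n$. A photon with $k_\perp^2=x$ couples the levels through the Laguerre functions
\[
I_{n,l}=I_{l,n}=\sqrt{n!/l!}\;\e^{-x/2}x^{(l-n)/2}\,{\rm L}_n^{l-n}(x)\qquad(l\ge n),
\]
taken as zero when an index is negative. They satisfy
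\begin{gather}
\sum_lI_{n,l}^2=1,\qquad \int_0^\infty\! I_{n,l}I_{n+j,l+j}\,dx=\delta_{j0},\qquad
\int_0^\infty\! I_{n,l}^2\,\frac{dx}x=\frac1{|l-n|},\nonumber\\
xI_{n,l}=(n+l+1)I_{n,l}-\sqrt{nl}\,I_{n-1,l-1}-\sqrt{(n+1)(l+1)}\,I_{n+1,l+1}.
\label{lag}
\end{gather}
We abbreviate $I_1=I_{n,l}$, $I_2=I_{n-1,l-1}$, $I_3=I_{n,l-1}$, $I_4=I_{n-1,l}$ and $w_l=\e^{-x}x^l/l!$.

Let $\Pi_\pm$ be the spin projectors, $\Pi_+$ being that of the ground level. In the Ritus basis \cite{Rit} the longitudinal components of the vertex carry the factor $V=\Pi_+I_1+\Pi_-I_2$, while the transverse ones flip the spin and carry $I_3$ or $I_4$. The Feynman-gauge mass operator is thus
\begin{gather}
\Sigma=\frac\alpha{4\pi}\sum_{l\ge0}\int_0^\infty\! dx\int\frac{d^2k}{i\pi}\,
\frac{N_l}{(x-k^2-i0)(d-i0)},\qquad d=E_l^2-(p-k)^2,\nonumber\\
N_l=2mV^2-2I_1I_2\,\hat q+2(m-\hat p+\hat k)(\Pi_+I_3^2+\Pi_-I_4^2).
\label{sigma}
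\end{gather}
Here $p=(E_n,0)$ and $k$ are two-vectors in the time and field directions, $q$ is the transverse Ritus momentum, of length $\sqrt l$, and a hat denotes contraction with the Dirac matrices. The operator $\gamma^0\Sigma$ commutes with $\gamma^0(\Pi_+-\Pi_-)$, whose eigenvalue is $\zeta$. The shift is therefore $\bar\chi\Sigma\chi$, where the spinor $\chi$ of the level has $\chi^\dagger\chi=1$ and, by the Dirac equation,
\begin{equation}
m\bar\chi\Pi_\pm\chi=\frac{\epsilon\pm\sigma E_n^2}{2E_n},\qquad
\bar\chi\hat p\,\Pi_\pm\chi=\frac{E_n(1\pm\sigma)}2,\qquad
\bar\chi\hat q\chi=-\frac{\sqrt{nl}}{E_n}.
\label{elem}
\end{equation}
Introducing a Feynman parameter, we get $\Delta_1=\alpha S/(4\pi E_n)$, where $S$ is the renormalized sum of
\begin{gather}
T_l=\int_0^\infty\! dx\int_0^1\! du\,\frac{\N_l}{D_l-i0},\qquad D_l=u^2E_n^2+u(l-n)+(1-u)x,
\label{Tl}\\
\begin{split}
\N_l={}&\epsilon(I_1^2+I_2^2+I_3^2+I_4^2)-(1-u)E_n^2(I_3^2+I_4^2)+2\sqrt{nl}\,I_1I_2\\
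&+\sigma E_n^2\left[I_1^2-I_2^2+u(I_3^2-I_4^2)\right].
\end{split}\nonumber
\end{gather}

To renormalize, we subtract the terms $T_l(\Lambda)$ for a photon of mass $\Lambda$, in which $D_l$ is increased by $\kappa=(1-u)\Lambda^2$. We treat $\sigma$ as a fixed parameter and let $\epsilon$ range over a compact subset of ${\rm Re}\,\epsilon>-1$. Put $\delta=D_l-l=(1-u)(x-l)+O(1)$, so that
\[
\frac1{D_l+\kappa}=\frac1{l+\kappa}-\frac\delta{(l+\kappa)^2}+\frac{\delta^2}{(l+\kappa)^2(D_l+\kappa)}.
\]
For large $l$, eqs.~(\ref{lag}) give
\[
\int\N_l\,dx=2\epsilon(1+u)-2n(1-u),\qquad \int\delta\,\N_l\,dx=-2nl(1-u)+O(1).
\]
They also give $\int(x-l)^4I_j^2dx=O(l^2)$ and $\int I_j^2dx/x=O(1/l)$. By the Schwarz inequality, $\int(1+|x-l|)^2I_j^2x^{-1/2}dx=O(l^{1/2})$. Moreover $|\N_l|\le C\sqrt l\sum_jI_j^2$, and
\[
\int_0^1\frac{du}{|D_l+\kappa|}\le\int_0^1\frac{du}{u(l-n-1)+(1-u)x}\le\frac1{\sqrt{(l-n-1)x}}.
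\]
Hence, uniformly in $\Lambda\ge0$ and in $\epsilon$,
\begin{equation}
T_l(\Lambda)=\int_0^1\! du\left[\frac{2\epsilon(1+u)}{l+\kappa}-\frac{2n(1-u)\kappa}{(l+\kappa)^2}\right]+O(l^{-3/2}).
\label{tail}
\end{equation}
Each $T_l(\Lambda)$ vanishes as $\Lambda\to\infty$, so the sum of the remainders does too, by dominated convergence. For large $\kappa$ we have $\sum_{l\ge1}[1/l-1/(l+\kappa)]=\ln\kappa+\gamma+o(1)$ and $\sum_{l\ge1}\kappa/(l+\kappa)^2\to1$. It follows that
\[
\sum_{l\ge1}\left[\frac{3\epsilon}l-T_l(\Lambda)\right]=\epsilon\left(3\ln\Lambda^2+3\gamma-\tfrac72\right)+n+o(1).
\]
The field-free mass counterterm removes $\epsilon[3\ln(\Lambda^2/\epsilon)+\frac32]$, and we are left with
\begin{equation}
S=n+\epsilon\,(3\ln\epsilon+3\gamma-5)+T_0+\sum_{l\ge1}\left(T_l-\frac{3\epsilon}l\right).
\label{S}
\end{equation}

We now show that the last sum is holomorphic for ${\rm Re}\,\epsilon>-1$. By (\ref{tail}) it converges locally uniformly, so it is enough to examine each term. For $l\ge\max(n,1)$ the denominator $D_l=u^2(l+\epsilon)+u(1-u)(l-n)+(1-u)x$ has a positive real part, which settles the matter.

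For $l<n$ the denominator can vanish, since the level decays. We then need $J_j=\int_0^1u^jdu/D_l$ for $j=0,1$. For $\epsilon>0$ and large positive $x$,
\begin{gather}
J_0=\frac{\Psi(y)}{x+l-n},\qquad J_1=\frac{\ln(E_l^2/x)+(x+n-l)J_0}{2E_n^2},\qquad
y=\frac{E_l^2\,x}{(x+l-n)^2},\label{J}\\
\Psi(y)=\frac1{\sqrt{1-4y}}\ln\frac{1+\sqrt{1-4y}}{1-\sqrt{1-4y}}
=-\sum_{k\ge0}\binom{2k}ky^k\left(\ln y+2H_{2k}-2H_k\right),\label{Psi}
\end{gather}
where $H_k=\sum_{j=1}^k1/j$ and the series converges for $|y|<1/4$. These formulae continue analytically to ${\rm Im}\,x<0$, the side selected by $-i0$. We may thus integrate along a ray $\arg x=-\vartheta$ with $0<\vartheta<\pi/2$. There $y/E_l^2$ is bounded, and its argument lies between $\vartheta$ and $2\pi-\vartheta$. As long as $|\arg E_l^2|<\vartheta$, the variable $y$ stays off the positive axis, and $\Psi$ is holomorphic and $O(1+|\ln|y||)$. Letting $\vartheta\to\pi/2$, we find that $T_l$ is holomorphic for ${\rm Re}\,\epsilon>-l$. Therefore {\em all logarithms of the field, apart from the one displayed in} (\ref{S}), {\em come from the single term $T_0$}.

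For the ground level $\N_l=2\epsilon(w_l+uw_{l-1})$, with $w_{-1}=0$. The Mellin--Barnes representation of $1/D_0$ gives
\[
\frac{T_0}{2\epsilon}=\int_{{\rm Re}\,s=-1/4}\frac{ds}{2\pi i}\,\Gamma(-s)^3\,\Gamma(2s+1)\,\epsilon^s
=\sum_{k\ge0}\frac{(-1)^k}2\left(\partial_s^2+\pi^2\right)\frac{\Gamma(2s+1)\,\epsilon^s}{\Gamma(s+1)^3}\bigg|_{s=k}.
\]
In the other terms we expand $1/D_l$ in a geometric series. With $H_k^{(2)}=\sum_{j=1}^kj^{-2}$, the result is
\begin{equation}
\boxed{\;\Delta_1=\frac{\alpha m}{4\pi}\Big\{\left(L-\gamma-\tfrac32\right)^2+A
+\sum_{k\ge1}(-\epsilon)^k\Big[\frac{(2k)!}{k!^3}\,Q_k+r_k\Big]\Big\}\;}
\label{ground}
\end{equation}
where
\begin{align*}
Q_k&=(L-\gamma-2H_{2k}+3H_k)^2+\frac{7\pi^2}6-4H_{2k}^{(2)}+3H_k^{(2)},\\
r_k&=\sum_{l\ge1}r_{kl},\qquad r_{kl}=2\int_0^\infty\! dx\int_0^1\! du\,\frac{u^{2k}(w_l+uw_{l-1})}{[ul+(1-u)x]^{k+1}},\\
A&=\frac{7\pi^2}6-\frac{29}4+\sum_{l\ge1}\Big(r_{0l}-\frac3l\Big).
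\end{align*}
The $r_k$ are the moments, in a positive measure, of $u^2/[ul+(1-u)x]$, whose essential supremum is $1$. They decrease with $k$, and $r_k^{1/k}\to1$. So (\ref{ground}) {\em converges for $B>B_Q/2$ and diverges for $B<B_Q/2$}. Its $r_k$ part alternates, and dropping $(1-u)x$ from the denominator shows that $r_1<\pi^2/2$. The first correction to (\ref{known}) is of order $\alpha mL^2/b$.

For $n\ge1$ and $l=0$ only $I_1^2=xw_{n-1}/n$ and $I_4^2=w_{n-1}$ survive. From (\ref{J}), with $\psi=\Gamma'/\Gamma$,
\begin{gather*}
T_0=(1+\sigma)U_n-\sigma\,[\ln\epsilon-\psi(n)],\\
U_n=\int dx\,w_{n-1}\left[\Big(\frac{x-n}2+\frac{\epsilon x}n\Big)J_0+\frac12\ln\frac\epsilon x\right].
\end{gather*}
We take the integral along a contour $\mathcal C$ which runs from $0$ to $-6n$ below the negative axis, follows the lower semicircle to $6n$, and continues to $+\infty$. On $\mathcal C$ one has $|x|/|x-n|^2\le1/(4n)$, that is $|4y|\le|\epsilon|/n$. The series (\ref{Psi}) can then be integrated term by term for $|\epsilon|<n$. Consequently $U_n-\lambda_n\ln\epsilon$ is holomorphic in that disc, and so is
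\begin{equation}
\lambda_n(\epsilon)=-\sum_{k\ge1}\epsilon^k\int_{\mathcal C}\frac{x^kw_{n-1}\,dx}{(x-n)^{2k}}
\left[\frac12\binom{2k}k+\frac{x-n}n\binom{2k-2}{k-1}\right].
\label{lambda}
\end{equation}
Inserting this into (\ref{S}), we obtain for every excited level
\begin{equation}
\boxed{\;\Delta_1=\frac{\alpha eB}{2\pi E_n}\Big\{\big[\sigma-3\epsilon-(1+\sigma)\lambda_n(\epsilon)\big]L
+F_n(\epsilon)+\sigma G_n(\epsilon)\Big\}\;}
\label{excited}
\end{equation}
{\em where the power series of $\lambda_n$, $F_n$ and $G_n$ converge for all $B>B_Q/2$.} The functions $F_n$ and $G_n$ are defined by
\[
F_n+\sigma G_n=n+(3\gamma-5)\epsilon+\sigma\psi(n)+(1+\sigma)(U_n-\lambda_n\ln\epsilon)+\sum_{l\ge1}\Big(T_l-\frac{3\epsilon}l\Big),
\]
and their coefficients follow by termwise differentiation.

Integration by parts reduces each coefficient in (\ref{lambda}) to a rational number plus a rational multiple of $\int_{\mathcal C}\e^{-x}dx/(x-n)=-\e^{-n}[{\rm Ei}(n)-i\pi]$. In particular,
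\[
\lambda_n'(0)=1-\frac1{n!}\sum_{j=0}^{n-1}j!\,n^{n-1-j}+\frac{n^n\e^{-n}}{n!}\,[{\rm Ei}(n)-i\pi].
\]
Two known limits provide checks. The term $\sigma L$ in (\ref{excited}) is the spin-dependent logarithm of \cite{BKS}. Also, $U_1\to\int_0^\infty\e^{-x}\ln[(x-1-i0)/x]\,dx$ as $\epsilon\to0$, which gives the familiar width $\alpha\sqrt{eB/2}\,(1-\e^{-1})$ of the first level \cite{BGH}.

\section{Screened-Photon Approach}

Virtual pairs in the lowest level make higher orders grow like powers of the field. In the two-dimensional approximation, which describes the ground level, Loskutov and Skobelev \cite{LS} found that the two-loop mass operator is linear in $B$. For $\alpha b\gg1$ the same level was treated with logarithmic accuracy in \cite{KMO}. We consider here all levels and arbitrary $\alpha b$.

Put $z=-k^2$. The lowest-level loop has the tensor structure $g_\parallel^{\mu\nu}-k^\mu k^\nu/k^2$ and the eigenvalue $M^2\e^{-x}P(z)$, where \cite{KMO,SU}
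\[
M^2=\frac{2\alpha eB}\pi,\qquad P(z)=\int_0^1\frac{z\,dv}{z+t}=1-\frac{2\theta}{\sinh2\theta},
\]
with $t=m^2/[v(1-v)]$ and $z=4m^2\sinh^2\theta$. Summing chains of such loops adds to the propagator $g^{\mu\nu}/(z+x)$ the gauge-independent term
\[
\Big(g_\parallel^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big)W,\qquad W=\frac1{z+x+M^2\e^{-x}P(z)}-\frac1{z+x}.
\]
We call $\Delta_s$ the resulting shift of the level. The numerator in (\ref{sigma}) is now
\[
V^2\left[m+\hat p-(2kp/k^2-1)\hat k\right]-I_1I_2\,\hat q .
\]
By symmetry we may replace $\hat k$ with $(kp)\hat p/E_n^2$, and $2kp=d-z-l+n$.

For $x>0$ the function $W/z$ is analytic off the negative $z$ axis, because $P(0)=0$ and ${\rm Im}\,P$ has the sign of ${\rm Im}\,z$. We can therefore rotate $k_0$. The Euclidean angular average of $1/d$ is ${\rm sgn}(z+l-n)/|R|$, where
\[
R^2=(z+l-n)^2+4zE_n^2=(z-z_l)(z-z_l+4E_nE_l),\qquad z_l=-(E_n-E_l)^2.
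\]
For $l<n$ the rotation crosses a pole of $1/d$, whose residue adds the weight $2/|R|$ on $z_l<z<n-l$. Using (\ref{elem}), we find
\begin{gather}
\Delta_s=\frac\alpha{8\pi E_n}\sum_l\int_0^\infty\! dx\int_{\mathcal P_l}\! dz\;W\K_l,\qquad
\K_l=\frac{f_l}R+g_l\,\frac{l-n}{2z}\Big(\frac{z+l-n}R-1\Big),\label{exact}\\
f_l=E_n^2\left[(1+\sigma)^2I_1^2+(1-\sigma)^2I_2^2\right]+2\sqrt{nl}\,I_1I_2,\nonumber\\
g_l=(1+\sigma)I_1^2+(1-\sigma)I_2^2.\nonumber
\end{gather}
For $l\ge n$ the path $\mathcal P_l$ is the positive axis, with $R>0$. For $l<n$ it runs just below the real axis, from $0$ to $z_l$ with $R<0$ and then from $z_l$ to $+\infty$ with $R>0$. We estimate the double integrals in (\ref{exact}) for small $\alpha$ and $\epsilon$, with constants independent of both. In our units $M^2=\alpha/\pi$.

{\em Terms with $l>n$.} Here $0\le P\le1$, so $|W|\le M^2\e^{-x}/(z+x)^2$. Also $R\ge z+l-n\ge1$, and
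\[
\frac{l-n}{2z}\Big(1-\frac{z+l-n}R\Big)=\frac{2(l-n)E_n^2}{R\,(R+z+l-n)}\le E_n^2,\qquad
\frac{\sqrt{nl}}R\le2E_n^2.
\]
Thus $|\K_l|\le8E_n^2(I_1^2+I_2^2)$. The first of eqs.~(\ref{lag}) gives $\sum_{l\ne n}(I_1^2+I_2^2)\le Cx$. Since $\int_0^\infty dz/(z+x)^2=1/x$, these terms add up to $O(\alpha E_n^2)$.

{\em Terms with $l<n$.} We deform the first leg of $\mathcal P_l$ into the lower semicircle from $0$ to $z_l$. We deform the second into the lower semicircle from $z_l$ to $|z_l|$, followed by the real axis. The point $z_l$ stays away from zero as $\epsilon\to0$, so $P$ is uniformly bounded on this path.

The kernel $\K_l$ is a combination of the functions $h=I_1^2,\ I_2^2,\ I_1I_2$, each equal to $x\e^{-x}$ times a polynomial. Its coefficients are regular at the starting point, because $R(0)=l-n$, and are $O(1/z)$ at infinity. Near $z_l$ they are $O(|z-z_l|^{-1/2})$, uniformly in $\epsilon$. This needs checking only for $l=0$, where the two zeros of $R^2$ merge. In that case the coefficient of $I_1^2/R$ is
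\[
\frac{n(z+n)}{2z}+O(m)=O(|z-z_0|+m),
\]
while $|R|^2\ge c\,|z-z_0|(|z-z_0|+m)$ on the path, and the bound follows.

It remains to show that, on the path,
\begin{equation}
\Big|\int_0^\infty hW\,dx\Big|\le C\alpha\ln(1+1/|z|).
\label{hW}
\end{equation}
If $\arg z\ge-3\pi/4$, the numbers $z$, $x$ and $P(z)$ all lie in the sector $-3\pi/4\le\arg\le0$. Then $|W|\le C\alpha/(|z|+x)^2$, and (\ref{hW}) follows from
\begin{equation}
\int_0^\infty\frac{\min(x,1)}{(|z|+x)^2}\,dx=\ln(1+1/|z|).
\label{min}
\end{equation}
On the rest of the path $|z_l|/\sqrt2\le|z|\le|z_l|$, and we turn the $x$ contour to the ray $\arg x=-\pi/4$. There $|z+x|\ge c(|z|+|x|)$, so for small $\alpha$ the denominators of $W$ do not vanish and $W=O(\alpha)$. No pole is crossed in this rotation. Indeed, the swept sector contains none at $\alpha=0$, and none can enter through the ray, from infinity, or through the real axis, where the denominators have negative imaginary part. This proves (\ref{hW}), and the terms with $l<n$ are $O(\alpha)$.

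{\em The term $l=n$.} Now $\K_n=f_n/\sqrt{z(z+4E_n^2)}$, with $|f_n-4E_n^2|\le CE_n^2\min(x,1)$. Let $W_0$ denote $W$ with $\e^{-x}$ replaced by $1$. Then
\[
|W-W_0|\le\frac{M^2\min(x,1)}{(z+x)^2},\qquad \int_0^\infty W_0\,dx=-\ln\Big(1+\frac{M^2P}z\Big).
\]
By (\ref{min}), replacing $f_nW$ with $4E_n^2W_0$ costs at most
\[
C\alpha E_n^2\int_0^\infty\frac{\ln(1+1/z)\,dz}{\sqrt{z(z+4E_n^2)}}.
\]
The integral is $O(1)$ for $n\ge1$ and $O(L^2)$ for $n=0$.

Collecting the three cases and setting $z=K^2$, we arrive at
\begin{equation}
\boxed{\;\Delta_s=-\frac\alpha{2\pi}\int_0^\infty\frac{dK}{\sqrt{1+K^2/4E_n^2}}\,
\ln\Big[1+\frac{M^2P(K^2)}{K^2}\Big]+\rho_n\;}
\label{screen}
\end{equation}
{\em with $|\rho_0|\le C\alpha^2mL^2$, and $|\rho_n|\le C\alpha^2E_n$ for $n\ge1$. For each $n$ this holds for all sufficiently small $\alpha$ and $1/b$, whatever the value of $\alpha b$.} When $n\ge1$ the square root may be replaced by $1$, since the error is at most $C\alpha M^2\int_0^\infty\min(K^{-2},E_n^{-2})\,dK=O(\alpha^2E_n)$. The leading term is then real and independent of both $n$ and $\zeta$.

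The two-loop graph is the term linear in $M^2$. Its value follows from
\begin{align*}
\int_0^\infty\frac{P\,dK}{K^2}&=\frac\pi{2m}\int_0^1\sqrt{v(1-v)}\,dv=\frac{\pi^2}{16m},\\
\int_0^\infty\frac{P\,d\theta}{\sinh^2\theta}&=\Big[\frac\theta{2\sinh^2\theta}-\frac{\coth\theta}2\Big]_0^\infty
+\int_0^\infty\frac{2\theta\,d\theta}{\sinh2\theta}=\frac{\pi^2}8-\frac12 .
\end{align*}
With the same bounds on the errors, we get
\begin{equation}
\Delta_s^{(2)}\simeq-\frac{\alpha^2eB}{16\,m}\quad(n\ge1),\qquad
\Delta_s^{(2)}\simeq-\Big(\frac1{16}-\frac1{4\pi^2}\Big)\frac{\alpha^2eB}m\quad(n=0).
\label{two}
\end{equation}
The second formula is the linear growth discovered in \cite{LS}, and we claim no priority for it.

For $n=0$ and $M\gg m$, we note that $\ln[\e^{2\theta}P/(4\sinh^2\theta)]$ is absolutely integrable in $\theta$. The integral in (\ref{screen}) is therefore
\[
2m\int_0^\infty\ln\Big(1+\frac{M^2}{m^2}\e^{-2\theta}\Big)d\theta+O(m)=\frac m2\ln^2\frac{M^2}{m^2}+O(m).
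\]
Since $\ln(M^2/m^2)=L-\ln(\pi/\alpha)$, this cancels the $L^2$ of (\ref{known}) and leaves the single logarithm $(\alpha m/2\pi)[\ln(\pi/\alpha)-\gamma-\frac32]L$. This is the logarithm of \cite{KMO}, supplemented by the $-\frac32$ of (\ref{known}).

Eq.~(\ref{screen}) has been proved for chains of lowest-level loops. That these chains dominate the other higher-order graphs rests on the usual power counting, which we have not made rigorous. By that counting, a graph with $N$ photon lines and $j$ closed loops is at most of relative order $\alpha^Nb^j$, up to logarithms, and only loops in the lowest level yield the factor $b$. Tadpoles being included in $B$, one has $N\ge j+1$, with equality only for the chains.

\section{Classical Approach}

The equal shift of the excited levels has a simple explanation. An excited electron has a mass of order $\sqrt{eB}$ and a size of order $1/\sqrt{eB}$. To photons with momenta of order $m$ or $M$ it looks like a static point charge. The potential of such a charge is screened by the magnetized vacuum, as shown by Shabad and Usov \cite{SU}, and its electrostatic self-energy changes by
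\begin{align}
\Delta_{cl}&=2\pi\alpha\int\frac{d^3k}{(2\pi)^3}\left[\frac1{{\bf k}^2+M^2P(k_z^2)}-\frac1{{\bf k}^2}\right]\nonumber\\
&=-\frac\alpha{2\pi}\int_0^\infty dK\,\ln\Big[1+\frac{M^2P(K^2)}{K^2}\Big].
\label{cl}
\end{align}
This is the leading term of (\ref{screen}) for $n\ge1$. The ground-level electron is light enough to recoil, which accounts for the square root in (\ref{screen}).

Elementary bounds on (\ref{cl}) follow from Jensen's inequality. Let $\langle\cdot\rangle$ denote the average over $v$, so that $P/K^2=\langle1/(K^2+t)\rangle$, $\langle1/t\rangle=1/(6m^2)$ and $\langle\sqrt t\,\rangle=\pi m$. The logarithm is concave, and $1/(K^2+t)$ is concave in $1/t$. Hence
\[
\Big\langle\ln\Big(1+\frac{M^2}{K^2+t}\Big)\Big\rangle\le\ln\Big(1+\frac{M^2P}{K^2}\Big)\le\ln\Big(1+\frac{M^2}{K^2+6m^2}\Big).
\]
Now $\int_0^\infty\ln[1+M^2/(K^2+t)]\,dK=\pi(\sqrt{M^2+t}-\sqrt t\,)$, which is convex in $\sqrt t$. We conclude that
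\begin{equation}
\frac\alpha2\left(\sqrt{M^2+\pi^2m^2}-\pi m\right)\le-\Delta_{cl}\le\frac\alpha2\left(\sqrt{M^2+6m^2}-\sqrt6\,m\right).
\label{bounds}
\end{equation}
The right-hand side is what Vysotsky's interpolation for $P$ \cite{Vys} would give. For $\alpha b\gg1$ the two bounds have the same leading term, and every excited level is shifted by
\begin{equation}
\Delta_s=-\alpha^{3/2}\sqrt{\frac{eB}{2\pi}}+O(\alpha m)+O(\alpha^2E_n).
\label{threehalves}
\end{equation}
The linear growth in (\ref{two}) thus gives way to a shift of order $\sqrt\alpha$ relative to the one-loop term. The shift $-\alpha M/2$ is the analogue of the Debye--H\"uckel energy of an ion. A power $\alpha^{3/2}$ was also found in \cite{MMF}, by summing loop chains in a crossed field.

\section{Astrophysical Implications}

The effective masses $m^*=E_n+\Delta_1+\Delta_s$ fix the position of the cyclotron line. An electron at rest in the first level emits at the energy $m_1^*-m_0^*$ across the field, and at $(m_1^{*2}-m_0^{*2})/(2m_1^*)$ along it, real parts being understood. Without radiative corrections the latter is the line $eB/E_1$ of \cite{CPPT}. Recent models of MeV lines from magnetars \cite{FV} still use the uncorrected levels.

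{\bf Table I} lists a few values obtained from our closed formulae. We have taken $A$ from \cite{BKS} and used $0<r_1<\pi^2/2$.

\begin{center}
{\bf Table I}\par\vspace{0.25cm}
\begin{tabular}{|l|c|c|}
\hline
Quantity & $B=10^{11}$ T & $B=10^{13}$ T\\
\hline\hline
$E_1-E_0$ & 2.97 MeV & 33.9 MeV\\ \hline
$\Delta_1$ for $n=0$, eq.~(\ref{known}) & 2.09 keV & 13.13 keV\\ \hline
$\Delta_1$ for $n=0$, eq.~(\ref{ground}) & 1.80--1.84 keV & 13.12 keV\\ \hline
$\alpha^2eB/16m$ & 38.5 eV & 3.85 keV\\ \hline
$-\Delta_{cl}$, eq.~(\ref{bounds}) & 31--40 eV & 2.56--3.02 keV\\ \hline
\end{tabular}
\end{center}

At $10^{11}$ Tesla the asymptotic formula (\ref{known}) overestimates the shift of the ground level by about 15 per cent. At that field $\epsilon=0.022$, far inside the disc of convergence of (\ref{ground}) and (\ref{excited}). These series therefore give the one-loop position, width and spin splitting of each cyclotron harmonic to any desired accuracy.

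Screening cancels, to leading order, in the spacing of the excited levels. According to (\ref{two}), for $1\ll b\ll1/\alpha$ it reduces each gap $m_n^*-m_0^*$ by the same amount, $\alpha^2eB/(4\pi^2m)$. At $10^{11}$ Tesla this is about 16 eV. It is far below the natural width of the line, and the omitted terms of order $\alpha^2E_n$ may be just as large. The screening of the levels can thus be neglected in the spectra of known magnetars. It reaches the keV scale only near $10^{13}$ Tesla, where the two-loop formula fails and (\ref{screen}) must be used.

\end{document}
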